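\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}{Lemma}[section]
 \newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
 \newtheorem{defn}{Definition}[section]

\newcommand{\mcal}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Short proofs of two non-closure properties]
{Short proofs of two non-closure properties of subexponential densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract}. Watanabe and Yamamuro showed that
subexponentiality of densities is preserved neither by convolution roots
nor by asymptotic equivalence. Short self-contained proofs of both of their
theorems are given. The first uses a Pareto density with gaps of finite
total length. The second uses the density proportional to
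$x^{-4-\cos\log x}$ on $[1,\infty)$.

\medskip

\noindent{\bf Key words}: subexponential densities, local
subexponentiality, convolution roots, asymptotic equivalence

\medskip

\noindent{\bf Mathematics Subject Classification}: 60E99, 60G50
}

\section{Introduction and main results}

Write $\R_+:=[0,\infty)$ and $\N:=\{1,2,\dots\}$. For a Borel set
$B\subset\R$, let $1_B$ be its indicator function and $|B|$ its Lebesgue
measure. A density is a nonnegative measurable function on $\R$ with
integral one. It is a density on $\R_+$ if it vanishes on $(-\infty,0)$.
The $n$-th convolution power of a distribution $\rho$ is written
$\rho^{n*}$. For a density $g$ we put
\[
g^{2\otimes}(x):=\int_{-\infty}^{\infty}g(x-u)g(u)\,du,\qquad
g^{4\otimes}:=(g^{2\otimes})^{2\otimes}.
\]
If $g$ is a density on $\R_+$, then by symmetry
\begin{equation}\label{half}
g^{2\otimes}(x)=2\int_0^{x/2}g(x-u)g(u)\,du\qquad(x>0).
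\end{equation}
The notation $g_1(x)\sim g_2(x)$ means that $g_1(x)/g_2(x)\to1$ as
$x\to\infty$. The following definitions are those of Watanabe and Yamamuro
\cite{wy17}.

\begin{defn}
(i) The class ${\bf L}$ consists of the nonnegative measurable functions
$g$ that are eventually positive and satisfy $g(x+t)\sim g(x)$ for each
$t\in\R$.

(ii) The class $\mcal L_d$ consists of the densities in ${\bf L}$, and
$\mcal S_d$ consists of those $g\in\mcal L_d$ with
$g^{2\otimes}(x)\sim2g(x)$.

(iii) The classes $\mcal L_{ac}$ and $\mcal S_{ac}$ consist of the
distributions having a density in $\mcal L_d$ and in $\mcal S_d$,
respectively.
\end{defn}

The members of $\mcal S_d$ are the {\it subexponential densities}, first
studied by Chover et al.\ \cite{cnw}.

\begin{defn}
Let $\rho$ be a distribution on $\R$.

(i) We write $\rho\in\mcal L_{loc}$ if $x\mapsto\rho((x,x+c])$ is in
${\bf L}$ for every $c>0$. We write $\rho\in\mcal S_{loc}$ if, in addition,
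$\rho^{2*}((x,x+c])\sim2\rho((x,x+c])$ for every $c>0$.

(ii) We write $\rho\in\mcal{UL}_{loc}$ if $\rho\in\mcal L_{loc}$ and, for
some $p\in\mcal L_d$,
\begin{equation}\label{unif}
c^{-1}\rho((x-c,x])\sim p(x)\quad\mbox{uniformly in }c\in(0,1].
\end{equation}
We write $\rho\in\mcal{US}_{loc}$ if $\rho\in\mcal S_{loc}$ and
\eqref{unif} holds for some $p\in\mcal S_d$.
\end{defn}

Local subexponentiality originates with Asmussen et al.\ \cite{afk03}. A
general reference for the subject is Foss et al.\ \cite{fkz13}.

\begin{defn}
(i) A class of distributions is {\it closed under convolution roots} if it
contains $\rho$ whenever it contains $\rho^{n*}$ for some $n\in\N$.

(ii) A class of densities is {\it closed under asymptotic equivalence} if,
together with $p_1$, it contains every density $p_2$ such that
$p_2(x)\sim cp_1(x)$ for some $c>0$.
\end{defn}

We give new proofs of the main results of \cite{wy17}, keeping the
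numbering of that paper. The first concerns convolution roots.

\begin{thm}\label{thm1}
Some distribution $\mu$ on $\R_+$ satisfies $\mu\in\mcal S_{loc}$,
$\mu\notin\mcal{UL}_{loc}$, and $\mu^{2*}\in\mcal S_{ac}$. In particular,
$\mu\in\mcal S_{loc}\setminus\mcal{US}_{loc}$.
\end{thm}

\begin{cor}\label{cor1}
None of the classes $\mcal S_{ac}$, $\mcal{US}_{loc}$, $\mcal L_{ac}$, and
$\mcal{UL}_{loc}$ is closed under convolution roots.
\end{cor}

Among densities on $\R_+$, asymptotic equivalence preserves
subexponentiality; see Theorem 4.8 of \cite{fkz13}. The second theorem says
that this fails on the whole line.

\begin{thm}\label{thm2}
There are densities $p_1\in\mcal S_d$ and $p_2\notin\mcal S_d$ that
coincide on $[2,\infty)$. In particular, $\mcal S_d$ is not closed under
asymptotic equivalence.
\end{thm}

In \cite{wy17}, both theorems come from a single density, which has to be
analyzed closely near its zeros. Our simplification is to separate two
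scales. Theorem \ref{thm1} needs irregularity only on very short intervals,
so it is enough to cut small gaps in a Pareto density. Theorem \ref{thm2}
needs oscillation only over distances comparable to $x$, so the density can
be smooth and one bound on its logarithmic derivative controls it. The
proofs use only calculus and basic facts on the Lebesgue integral.

Theorem \ref{thm1} and its corollary are proved in Sect.\ 2, and Theorem
\ref{thm2} in Sect.\ 3. In Sect.\ 4, we compare the proofs with earlier
work and identify the ideas taken from it.

\section{Proofs of Theorem 1.1 and Corollary 1.1}

Let
\[
H:=\bigcup_{n=2}^{\infty}(n-2^{-n},n],\qquad
f(x):=ax^{-2}1_{[1,\infty)\setminus H}(x),\qquad
\mu(dx):=f(x)\,dx,
\]
where $a>0$ is the normalizing constant. Note that $|H|<\infty$. The next
lemma shows that such gaps have no effect on the asymptotics of a
convolution.

\begin{lem}\label{gap}
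Let $g$ and $k$ be densities on $\R_+$, and let $E$ be a Borel set with
$|E|<\infty$. Suppose that $g=0$ on $E$ and that $x^2g(x)\to b\in(0,\infty)$
as $x\to\infty$ outside $E$. Then
\[
\int_0^{x/2}g(x-u)k(u)\,du\sim bx^{-2}.
\]
\end{lem}

\begin{proof}
Put $r(y):=y^2g(y)+b1_E(y)$, so that $r(y)\to b$ as $y\to\infty$. The
integral in question, multiplied by $x^2$, equals
\[
\int_0^{x/2}\frac{r(x-u)}{(1-u/x)^2}\,k(u)\,du
-b\int_0^{x/2}\frac{1_E(x-u)}{(1-u/x)^2}\,k(u)\,du.
\]
For large $x$, the first integrand is at most $8bk(u)$, so the first
integral tends to $b$ by dominated convergence. The second integral is at
most the integral of $4k$ over a set of measure $|E\cap[x/2,x]|$. This
measure tends to $0$ and $k$ is integrable, so the second integral tends
to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Apply \eqref{half} and Lemma \ref{gap}, first with $g=k=f$ and $E=H$, and
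then with $g=k=f^{2\otimes}$ and $E=\emptyset$. This gives, in turn,
\begin{equation}\label{powers}
f^{2\otimes}(x)\sim2ax^{-2},\qquad f^{4\otimes}(x)\sim4ax^{-2}.
\end{equation}
Hence $f^{2\otimes}\in\mcal S_d$ and $\mu^{2*}\in\mcal S_{ac}$. Next, fix
$c>0$ and apply the lemma to the same two functions $g$, now with
$k=c^{-1}1_{[0,c]}$. We get
\[
\mu((x-c,x])\sim acx^{-2},\qquad \mu^{2*}((x-c,x])\sim2acx^{-2}.
\]
Hence $\mu\in\mcal S_{loc}$. Finally, \eqref{unif} for $\mu$ would imply
that, once $x$ is large enough, $\mu((x-c,x])>0$ for all $c\in(0,1]$. Since
$\mu((n-2^{-n},n])=0$ for every $n\ge2$, we have
$\mu\notin\mcal{UL}_{loc}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Integrating \eqref{powers} over $(x,x+c]$ shows that
$\mu^{2*}\in\mcal S_{loc}$. For $c\in(0,1]$, the average
$c^{-1}\mu^{2*}((x-c,x])$ lies between the infimum and the supremum of
$f^{2\otimes}$ on $[x-1,x]$, and both are asymptotic to $f^{2\otimes}(x)$.
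Thus $\mu^{2*}\in\mcal S_{ac}\cap\mcal{US}_{loc}$, so $\mu^{2*}$ lies in all
four classes. On the other hand, $\mu\notin\mcal{UL}_{loc}$. Also
$\mu\notin\mcal L_{ac}$, because $\mu(H)=0$ prevents any density of $\mu$
from being eventually positive. So $\mu$ lies in none of the four classes.
\end{proof}

\section{Proof of Theorem 1.2}

Define two densities by
\begin{align*}
p_1(x)&:=Cx^{-4-\cos\log x}\,1_{[1,\infty)}(x),\\
p_2(x)&:=p_1(x)1_{[2,\infty)}(x)+mx^{-2}1_{(-\infty,-1]}(x),
\end{align*}
where $C>0$ is the normalizing constant and $m:=\int_1^2p_1(x)\,dx>0$. Thus
$p_2$ is obtained from $p_1$ by moving the mass of $[1,2)$ to the negative
half line.

\begin{lem}\label{osc}
The density $p_1$ is in $\mcal S_d$.
\end{lem}

\begin{proof}
For $t>1$,
\[
|(\log p_1)'(t)|=\frac{|(\log t)\sin\log t-4-\cos\log t|}{t}
\le\frac{5+\log t}{t}=:\omega(t).
\]
The function $\omega$ decreases to $0$ on $[1,\infty)$, so $p_1\in{\bf L}$
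by the mean value theorem. If $1\le u\le x/2$, then the interval $[x-u,x]$
has length $u$ and lies in $[u,\infty)$. Hence the same theorem gives
\begin{equation}\label{dom}
\frac{p_1(x-u)}{p_1(x)}\le e^{u\omega(u)}=e^5u.
\end{equation}
Since $up_1(u)\le Cu^{-2}$ on $[1,\infty)$, dominated convergence and
\eqref{half} yield
\[
\frac{p_1^{2\otimes}(x)}{p_1(x)}
=2\int_1^{x/2}\frac{p_1(x-u)}{p_1(x)}\,p_1(u)\,du\to2
\qquad(x\to\infty).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{osc}, it remains to show that $p_2\notin\mcal S_d$. Let
$x=e^{2\pi n}$ with $n\in\N$, so that $p_2(x)=Cx^{-5}$. Let
$9x\le u\le10x$. Since $2\pi/3<\log9<\log10<\pi$, we have
$\cos\log u\le-1/2$. Also $-9x\le x-u\le-8x$. Therefore
\[
p_2(u)\ge C(10x)^{-7/2},\qquad p_2(x-u)\ge m(10x)^{-2}.
\]
Integrating over these $u$ alone, we obtain
\[
\frac{p_2^{2\otimes}(x)}{p_2(x)}
\ge\frac{x\cdot Cm(10x)^{-11/2}}{Cx^{-5}}=10^{-11/2}m\sqrt{x}.
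\]
The right side tends to infinity with $n$, so $p_2\notin\mcal S_d$.
\end{proof}

\section{A remark on earlier constructions}

Watanabe and Yamamuro \cite{wy17} work with a density proportional to
$x^{-\alpha-1}h(\log x)$, where $h$ is periodic and vanishes at a
logarithmic rate at one point of each period. They compute its local
probabilities and its convolution square along subsequences, each time in
three regimes according to the distance from a zero. They then use transfer
results between $\mcal S_{loc}$ and $\mcal S_d$, which rest on theorems of
\cite{fkz13}. For Theorem \ref{thm2}, they also add a lacunary left tail
and smooth the resulting distribution. The proofs above need no case
distinctions, transfer results, or smoothing.

Watanabe \cite{wa19} later proved that $\mcal S_{loc}$ itself is not closed
under convolution roots, by means of a periodic perturbation of a power
function that cancels in the convolution. The example of Sect.\ 2 shares
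the idea of a perturbation that convolution removes. His root lies outside
$\mcal S_{loc}$, so it does not give Theorem \ref{thm1}. The case
$E=\emptyset$ of Lemma \ref{gap} is the standard argument for regularly
varying densities; compare Asmussen et al.\ \cite{afk03} and Bingham et al.\
\cite{bgo06}.

In the proof of Theorem \ref{thm2}, a large negative summand carries mass
from a region where the density is high back to a point where it is low.
This mechanism is taken from \cite{wy17}. It calls for a subexponential
density $p$ that is not almost decreasing, which means that
$\sup_{y\ge x}p(y)/p(x)$ is unbounded as $x\to\infty$. Jiang et al.\
\cite{jwc18} construct a piecewise linear density of this kind, check its
subexponentiality piece by piece, and attach a left tail that destroys
local subexponentiality. Matsui and Watanabe \cite{mw23} develop the
piecewise linear method further. They also show that every subexponential
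density on $\R_+$ that is not almost decreasing ceases to be subexponential
when a suitable left tail is mixed in. The work therefore lies in producing
such a density, and Lemma \ref{osc} reduces it to the single estimate
\eqref{dom}. That estimate adapts the hazard rate argument of Pitman
\cite{pi80}, with a decreasing majorant of $|(\log p_1)'|$ in place of a
decreasing hazard rate. An exponent oscillating like $\cos\log x$ already
occurs in a Weibull-type example of Cline \cite{cl86}, which is used in
\cite{jwc18} to obtain a density in $\mcal L_d\setminus\mcal S_d$.

\begin{thebibliography}{99}

\bibitem{afk03} Asmussen, S., Foss, S., Korshunov, D.: Asymptotics for sums
of random variables with local subexponential behaviour. J. Theoret.
Probab. {\bf 16}, 489--518 (2003)

\bibitem{bgo06} Bingham, N. H., Goldie, C. M., Omey, E.: Regularly varying
probability densities. Publ. Inst. Math. (Beograd) (N.S.) {\bf 80(94)},
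47--57 (2006)

\bibitem{cnw} Chover, J., Ney, P., Wainger, S.: Functions of probability
measures. J. Analyse Math. {\bf 26}, 255--302 (1973)

\bibitem{cl86} Cline, D. B. H.: Convolution tails, product tails and
domains of attraction. Probab. Theory Related Fields {\bf 72}, 529--557
(1986)

\bibitem{fkz13} Foss, S., Korshunov, D., Zachary, S.: An Introduction to
Heavy-Tailed and Subexponential Distributions. Second edition. Springer,
New York (2013)

\bibitem{jwc18} Jiang, T., Wang, Y., Cui, Z.: On the almost decrease of a
subexponential density. arXiv:1808.06433 (2018)

\bibitem{mw23} Matsui, M., Watanabe, T.: On convolution closure properties
of subexponentiality approaching from densities. arXiv:2308.16727 (2023)

\bibitem{pi80} Pitman, E. J. G.: Subexponential distribution functions.
J. Austral. Math. Soc. Ser. A {\bf 29}, 337--347 (1980)

\bibitem{wa19} Watanabe, T.: The Wiener condition and the conjectures of
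Embrechts and Goldie. Ann. Probab. {\bf 47}, 1221--1239 (2019). Preprint
version: arXiv:1511.01246

\bibitem{wy17} Watanabe, T., Yamamuro, K.: Two non-closure properties on
the class of subexponential densities. J. Theoret. Probab. {\bf 30},
1059--1075 (2017). arXiv:1505.06912

\end{thebibliography}

\end{document}
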